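\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\KS}{K_{\rm S}}
\newcommand{\Ord}{{\cal O}}

\begin{document}
\begin{titlepage}
\vspace*{1.5truecm}

\begin{center}
\boldmath
{\Large\bf Controlling Penguin Effects Beyond the $U$-Spin Limit through
$B^0_{d,s}\to D^+_{(s)}D^-_{(s)}\KS$ and Related Decays}
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{abstract}
\noindent
The mixing phases $\phi_d$ and $\phi_s$ are measured in decays such as
$B^0_d\to D^+D^-$ and $B^0_s\to D_s^+D_s^-$, where flavour symmetry is used to
correct for penguin effects. The existing strategies of this kind leave an error
of order $\lambda^2a\delta$ or larger, where $\lambda$ is the Wolfenstein
parameter, $a$ the penguin-to-tree ratio and $\delta$ the size of $U$-spin
breaking. We show that $\phi_d-\phi_s$ can be determined with an error of order
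$\lambda^2a\delta(\delta+a)$. The method uses the $\bar b\to\bar d$ control
channels to measure the symmetry breaking itself, and requires neither $\gamma$
nor branching ratios nor factorization. We implement it for
$B^0_{d,s}\to D^+_{(s)}D^-_{(s)}\KS$, without neglecting any decay topology, and
for two-body decays into $J/\psi$ and a pseudoscalar meson. For
$a\lesssim\delta$, this accuracy is the best that $U$ spin allows. We also show
that no other combination of the two phases can reach it, and that the two-body
$B\to D\bar D$ decays alone cannot. In the Standard Model, the gain carries over
to $\beta$ and $\beta_s$ separately.
\end{abstract}

\vfill
\end{titlepage}

\section{Introduction}\label{sec:intro}
The $B^0_q$--$\bar B^0_q$ mixing phases $\phi_q$ ($q\in\{d,s\}$) are among the
most sensitive probes of new physics (NP). In the Standard Model (SM), they equal
$2\beta$ and $-2\beta_s$. The decays in which they are measured best receive
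penguin contributions with a second weak phase, which shift the observed phases by
amounts that are hard to calculate.

Fleischer proposed to control these shifts through pairs of decays related by the
$U$-spin interchange $d\leftrightarrow s$ \cite{F99}, and worked out in
Ref.~\cite{F07} how $\phi_d$ and $\phi_s$ follow from $B^0_d\to D^+D^-$ and
$B^0_s\to D_s^+D_s^-$. His method equates the penguin parameters $ae^{i\theta}$
and $a'e^{i\theta'}$ of the two channels, and uses a ratio $H$ of their branching
ratios, normalized by means of factorization. The LHCb collaboration has since
obtained \cite{LHCb-DD}
\begin{align}
{\cal A}_{\rm CP}^{\rm dir}(B_d\to D^+D^-)&=0.162\pm0.088\pm0.009,\nonumber\\
{\cal A}_{\rm CP}^{\rm mix}(B_d\to D^+D^-)&=0.549\pm0.085\pm0.015,\label{data}
\end{align}
as well as an effective phase of $(-0.055\pm0.090\pm0.021)$~rad in
$B^0_s\to D_s^+D_s^-$.

The theory has been refined in Refs.~\cite{GRP,JS,Bel,DJS}. The latest of these
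analyses includes $SU(3)$ breaking in the leading amplitudes, but not in the
penguin amplitudes \cite{DJS}. The present benchmark is the simultaneous analysis
of $B\to D\bar D$ and $B\to J/\psi X$ decays by De~Bruyn, Fleischer and Malami,
with the result \cite{DFM,F26}
\begin{equation}\label{phi-now}
\phi_d=\left(45.7^{+1.1}_{-1.0}\right)^\circ,\qquad
\phi_s=\left(-3.72^{+1.03}_{-0.97}\right)^\circ .
\end{equation}
Their nominal fit assumes exact $SU(3)$ symmetry and neglects exchange and
penguin-annihilation topologies. They identify the symmetry breaking as a key
limitation and assign a systematic error to it. The recent LHCb constraint from
$B^0_d\to J/\psi\rho^0$ also relies on $SU(3)$ \cite{LHCb-rho}. Ligeti and
Robinson found a relation for $\sin2\beta$ that needs no assumption about
topologies, but it is again corrected at first order in the symmetry breaking
\cite{LR}. In all these approaches, the penguin shift of $\Ord(\lambda^2a)$ is
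reduced at best to $\Ord(\lambda^2a\delta)$, where $\delta\sim0.2$ measures the
breaking.\footnote{A calculation of the shifts for charmonium modes is given in
Ref.~\cite{FNW}. Pure tree decays such as $B_d\to D_\pm\pi^0$ have no penguin
shift \cite{F03}, but are statistically much weaker. Neither approach is our
subject.}

This situation leads to three questions:
\begin{itemize}
\item Which first-order errors are unavoidable in a $U$-spin analysis?
\item How can the others be removed with the help of data?
\item What does the resulting determination tell us about NP?
\end{itemize}
In Section~\ref{sec:frame}, we show that $\phi_d-\phi_s$ is the only combination
for which the first-order error can be avoided. In Section~\ref{sec:master}, we
derive our main result, relation (\ref{master}), which removes it. We apply this
relation to specific decays in Section~\ref{sec:extr}, discuss NP in
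Section~\ref{sec:inter}, and conclude in Section~\ref{sec:concl}.

We build on three known ideas. The first is reparametrization invariance
\cite{RPI}, which was studied for $B\to D\bar D$ with broken $SU(3)$ in
Ref.~\cite{JS}. The second is that a $U$-spin relation which is symmetric under
$m_d\leftrightarrow m_s$ has no first-order correction. This was shown for
amplitudes in Ref.~\cite{GGS}, and formulated for observables and applied to charm
decay rates in Ref.~\cite{GGPS}. It does not apply directly to our problem, since
two CKM structures interfere, with different weights in $\bar b\to\bar d$ and
$\bar b\to\bar s$ transitions. The third is the weighting of a control channel by
$\lambda^2$, which appears in the symmetry-limit relation of Ref.~\cite{LR}. To
our knowledge, neither a determination of the mixing phases in which the
first-order breaking cancels nor the limits of Section~\ref{sec:frame} have been
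given before.

\boldmath
\section{CP Violation with Broken $U$-Spin Symmetry}\label{sec:frame}
\unboldmath
\subsection{Standard Model Expressions}
Consider a decay $B^0_q\to f$ caused by $\bar b\to\bar cc\bar p$, with
$p\in\{d,s\}$. The spectator flavour $q$ and the transition flavour $p$ need not
agree. Using CKM unitarity and a convention with real $V_{cb}^*V_{cp}$, we have
\begin{equation}\label{ampl}
A(B^0_q\to f)=V_{cb}^*V_{cp}\left[T_f+w_pP_f\right],\qquad
w_d=-e^{i\gamma},\quad w_s=\epsilon e^{i\gamma},
\end{equation}
where $\epsilon=\lambda^2/(1-\lambda^2)$. The hadronic amplitudes $T_f$ and $P_f$
conserve CP, and $P_f$ includes the side $R_b$ of the unitarity triangle. The
CP-conjugate amplitude follows from $w_p\to w_p^*$. For numerical purposes, we use
$\epsilon=0.0524$ and $\gamma=65.6^\circ$ \cite{DFM}.\footnote{We omit a phase of
$\Ord(\lambda^4)$ in $w_s/w_d$. We also omit CP violation in $B_q$ mixing and the
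CP-violating effects of the neutral kaon system. The latter are of
$\Ord(10^{-3})$ and must be corrected for at the precision discussed here, as in
$B^0_d\to J/\psi\KS$ \cite{GKL}.}

For a CP eigenstate, the time-dependent asymmetry determines the effective phase
\begin{equation}\label{phieff}
\phi_q^f=\phi_q+\arg\frac{1+w_pz_f}{1+w_p^*z_f}
=\phi_q+2\,{\rm Im}\,w_p\,{\rm Re}\,z_f+\Ord(|w_pz_f|^2),
\end{equation}
where $z_f=P_f/T_f$. In the notation of Ref.~\cite{F07}, $z_f$ equals
$ae^{i\theta}$ for $B^0_d\to D^+D^-$ and $a'e^{i\theta'}$ for
$B^0_s\to D_s^+D_s^-$. To linear order, (\ref{data}) and (\ref{phi-now}) give
central values $a\cos\theta\approx0.11$ and $a\sin\theta\approx0.09$. From now on,
$a$ denotes the generic size of the $z_f$.

The $\bar b\to\bar d$ and $\bar b\to\bar s$ operators, including the electroweak
(EW) penguins, form $U$-spin doublets. The symmetry is broken by
$\delta\propto m_s-m_d$, which we vary at fixed $m_s+m_d$. Our hadronic input is
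the usual power counting:
\begin{quote}
The amplitudes have a $U$-spin-covariant expansion in the spurion
$\delta\,{\rm diag}(\sigma_d,\sigma_s)$, where $\sigma_d=-1$ and $\sigma_s=+1$.
In units of the tree amplitude, its coefficients are of $\Ord(1)$ for $T_f$ and of
$\Ord(a)$ for $P_f$, and are otherwise arbitrary.
\end{quote}
We call the channel $\tilde f$ obtained by interchanging all $d$ and $s$ quarks,
also in the initial state, the mirror channel of $f$. Since the two quarks differ
only through their masses, we have to all orders
\begin{equation}\label{mirror}
T_{\tilde f}(\delta)=T_f(-\delta),\qquad P_{\tilde f}(\delta)=P_f(-\delta).
\end{equation}

\subsection{Limits on the Attainable Precision}\label{ssec:limits}
To find out what is possible, we construct parameter sets that have different
mixing phases but give identical data. Write $w_p=\kappa_pe^{i\gamma}$, and let
the real matrix
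\begin{equation}\label{M}
M_{qp}=\cos\frac{\chi_q}{2}\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\frac{\sin(\chi_q/2)}{\sin\gamma}
\begin{pmatrix}-\cos\gamma&-\kappa_p\\ 1/\kappa_p&\cos\gamma\end{pmatrix}
\end{equation}
map the column $(T_f,P_f)$ to $(T_f',P_f')$. Multiplying out gives
\begin{equation}
T_f'+w_pP_f'=e^{i\chi_q/2}(T_f+w_pP_f),\qquad
T_f'+w_p^*P_f'=e^{-i\chi_q/2}(T_f+w_p^*P_f).
\end{equation}
The decay distributions depend only on $A(B^0_q\to f)$ and
$e^{-i\phi_q}A(\bar B^0_q\to f)$, up to a common phase. They are therefore all
unchanged if we also set $\phi_q'=\phi_q-\chi_q$.

It remains to see when the new amplitudes obey the power counting. Any function of
$q$ and $p$ can be decomposed as
$M_{qp}=M_0+\sigma_pM_1+\sigma_qM_2+\sigma_q\sigma_pM_3$. If $\delta_0$ is the
physical value of $\delta$, we extend the transformation to other values as
\begin{equation}
M_0+\frac{\delta}{\delta_0}\left(\sigma_pM_1+\sigma_qM_2\right)
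+\frac{\delta^2}{\delta_0^2}\,\sigma_q\sigma_pM_3 .
\end{equation}
The factors $\delta\sigma_p$ and $\delta\sigma_q$ are spurion insertions on the
Hamiltonian and on the $B$ meson, so the new amplitudes are covariant. Their
coefficients have the allowed size if the entries of $M_0-1$, $M_{1,2}/\delta_0$
and $M_3/\delta_0^2$ are of $\Ord(a)$. For small $\chi_q$, the entries of
$M_{qp}-1$ are of $\Ord(\chi_q)$, except for the enhanced one,
\begin{equation}
(M_{qp})_{21}\simeq\frac{\chi_q}{4\lambda^2\sin\gamma}
\left(1-2\lambda^2+\sigma_p\right).
\end{equation}
Any method gives the same answer for the two parameter sets, and so misses the
true value by at least half the shift for one of them. This has three consequences
for methods that treat the $\phi_q$ as free parameters and use no hadronic input
beyond our power counting.
\begin{enumerate}
\item[(i)] {\it Every combination $c_d\phi_d+c_s\phi_s$ with $c_d+c_s\neq0$ has an
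irreducible error of order $\lambda^2a\delta$.} Indeed, for $\chi_d=\chi_s=\chi$
we have $M_2=M_3=0$, and $\chi\sim\lambda^2a\delta$ is allowed.
\item[(ii)] {\it The difference $\phi_d-\phi_s$ has an irreducible error of order
$\lambda^2a\delta^2$.} Here we take $\chi_q=\sigma_q\chi$. Then
$(M_3)_{21}\sim\chi/\lambda^2$, and $\chi\sim\lambda^2a\delta^2$ is allowed.
\item[(iii)] {\it If only two-body decays $B\to D_{(s)}\bar D_{(s)}$ are used,
$\phi_d-\phi_s$ also has an error of at least order $\lambda^2a\delta$.} In this
system, the channels with $q\neq p$, such as $B^0_d\to D_s^+D^-$, are
flavour-specific and can be rephased freely. We may thus replace $\chi_q$ by
$\chi_p$ in (\ref{M}). Then $M_2=M_3=0$ for independent $\chi_d$ and $\chi_s$.
\end{enumerate}
We should therefore aim at
\begin{equation}
\Phi\equiv\phi_d-\phi_s,
\end{equation}
and we need mixing-induced CP violation in channels with $q\neq p$. A $\KS$ in the
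final state provides it.

\boldmath
\section{Cancellation of First-Order $U$-Spin Breaking}\label{sec:master}
\unboldmath
\subsection{The General Relation}
Take a set of $\bar b\to\bar s$ decays of both $B_d$ and $B_s$ mesons, and regard
$w=x+iy$ in (\ref{ampl}) as a variable. Suppose that a real function $E$ of their
observables, independent of the overall normalization, takes the form
\begin{equation}\label{E}
E=\Phi+G(x,y,\delta),
\end{equation}
where $G$ does not depend on the mixing phases and satisfies
\begin{equation}\label{cond}
G(x,y,0)=0,\qquad G(x,0,\delta)=0.
\end{equation}
The first condition says that $E$ measures $\Phi$ exactly in the $U$-spin limit,
for penguins of any size. The second says that it does so for any $U$-spin
breaking if the decay amplitudes conserve CP. We require $G$ to have continuous
third derivatives for $|w|\leq1$ and for breaking parameters between $-\delta$ and
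$\delta$. Such a function is constructed in Subsection~\ref{ssec:open}.

Let $\tilde E$ be the same function of the observables of the mirror channels,
which are $\bar b\to\bar d$ decays. By (\ref{mirror}), it follows from (\ref{E})
through $\phi_d\leftrightarrow\phi_s$, $w_s\to w_d$ and $\delta\to-\delta$. We
thus have two measurements of $\Phi$:
\begin{align}
\Phi^{(s)}&\equiv E=\Phi+G(\epsilon\cos\gamma,\epsilon\sin\gamma,\delta),
\label{Phis}\\
\Phi^{(d)}&\equiv-\tilde E=\Phi-G(-\cos\gamma,-\sin\gamma,-\delta).\label{Phid}
\end{align}
With $g\equiv\partial_y\partial_\delta G$, the conditions (\ref{cond}) imply
\begin{equation}
G(x,y,\delta)=y\,\delta\int_0^1\!d\xi\int_0^1\!d\tau\;g(x,\xi y,\tau\delta).
\end{equation}
The leading errors in (\ref{Phis}) and (\ref{Phid}) are hence in the ratio
$\epsilon:-1$. Since $(1-\lambda^2)\epsilon=\lambda^2$, we obtain
\begin{equation}\label{master}
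\boxed{\;\phi_d-\phi_s=(1-\lambda^2)\,\Phi^{(s)}+\lambda^2\,\Phi^{(d)}-{\cal R}\;}
\end{equation}
with the exact remainder
\begin{align}
{\cal R}=\lambda^2\delta\sin\gamma\int_0^1\!d\xi\int_0^1\!d\tau\,
\Big[&g(\epsilon\cos\gamma,\xi\epsilon\sin\gamma,\tau\delta)\nonumber\\
&-g(-\cos\gamma,-\xi\sin\gamma,-\tau\delta)\Big].
\end{align}
The arguments of the two terms differ by $(1+\epsilon)\cos\gamma$,
$\xi(1+\epsilon)\sin\gamma$ and $2\tau\delta$. Let $K_j$ be the maximum of
$|\partial_jg|$ on the convex domain specified above. The mean value theorem then
gives
\begin{equation}\label{bound}
|{\cal R}|\leq\lambda^2\delta\sin\gamma\left[\delta K_\delta+(1+\epsilon)
\left(K_x|\cos\gamma|+\tfrac12K_y\sin\gamma\right)\right].
\end{equation}
The variable $w$ enters the amplitudes only through $wP_f$, so each derivative
with respect to $x$ or $y$ brings a factor of $a$. Consequently,
$K_\delta=\Ord(a)$ and $K_{x,y}=\Ord(a^2)$, and
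\begin{equation}\label{order}
{\cal R}=\Ord(\lambda^2a\delta^2)+\Ord(\lambda^2a^2\delta).
\end{equation}
The term of order $\lambda^2a\delta$ has cancelled, whether it arises from $T_f$
or $P_f$, and whether or not it factorizes. For $a\lesssim\delta$, as suggested by
the data, (\ref{order}) reaches the limit (ii).

The control channels have a new task in (\ref{master}). The penguin shift itself
already cancels between the $B_d$ and $B_s$ decays in $\Phi^{(s)}$. What
$\Phi^{(d)}$ measures is the $U$-spin-breaking remnant of this cancellation,
magnified by $1/\epsilon$. Its experimental error enters with the small weight
$\lambda^2\approx0.05$.

\subsection{Theoretical Estimates}\label{ssec:esti}
For an illustration, imagine four decays into CP eigenstates, one for each pair
$(q,p)$, whose penguin parameters $z_{qp}$ agree in the $U$-spin limit. We take
$z_{dd}=-0.1$, and let each replacement $d\to s$ increase the magnitude by 20\%.
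The exact form of (\ref{phieff}) gives the following shifts:
\begin{center}
\begin{tabular}{c|cccc}
$(q,p)$ & $(d,s)$ & $(s,s)$ & $(d,d)$ & $(s,d)$\\ \hline
$z_{qp}$ & $-0.12$ & $-0.144$ & $-0.10$ & $-0.12$\\
$\phi_q^f-\phi_q$ [mrad] & $-11.5$ & $-13.8$ & $174.5$ & $207.5$
\end{tabular}
\end{center}
The conventional method equates the parameters of mirror channels. It would
predict $-9.6$~mrad for the $(s,s)$ shift, leaving an error of about 4~mrad in
$\phi_s$ and in $\Phi$. In our method, $\Phi^{(s)}-\Phi=2.3$~mrad and
$\Phi^{(d)}-\Phi=-33.0$~mrad, so that ${\cal R}\approx0.5$~mrad, or $0.03^\circ$.
These numbers depend on the assumed pattern of symmetry breaking and only indicate
the size of the gain.

\section{Extractions of CP-Violating Phases}\label{sec:extr}
\boldmath
\subsection{Extraction of $\phi_d-\phi_s$ from Open-Charm Decays}\label{ssec:open}
\unboldmath
We now add a neutral kaon to the $D^+_{(s)}D^-_{(s)}$ final states. There are four
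$\bar b\to\bar s$ amplitudes $A_k$, and four mirror channels:
\begin{center}
\begin{tabular}{c|l|l}
$k$ & $\bar b\to\bar s$ channel & $\bar b\to\bar d$ mirror channel\\ \hline
1 & $B^0_d\to D^+D^-K^0$ & $B^0_s\to D_s^+D_s^-\bar K^0$\\
2 & $B^0_d\to D_s^+D_s^-K^0$ & $B^0_s\to D^+D^-\bar K^0$\\
3 & $B^0_s\to D^+D_s^-K^0$ & $B^0_d\to D_s^+D^-\bar K^0$\\
4 & $B^0_s\to D_s^+D^-\bar K^0$ & $B^0_d\to D^+D_s^-K^0$
\end{tabular}
\end{center}
If the kaon is detected as a $\KS$, each final state is accessible to both $B^0_q$
and $\bar B^0_q$. The first channel was proposed as a probe of $\cos2\beta$ in
Ref.~\cite{DDK}.

Let the three mesons have the flavour content $(c\bar m)$, $(n\bar c)$ and
$(i\bar j)$, with $m,n,i,j\in\{d,s\}$. The $U$-spin-invariant tensors are spanned
by the six ways of contracting $(p,n,i)$ with $(q,m,j)$. Two of them contain
$\delta_{ij}$, which vanishes for kaons. The most general amplitude in the
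$U$-spin limit is therefore
\begin{equation}
F_+\,\delta_{pj}\delta_{nq}\delta_{im}+F_-\,\delta_{pm}\delta_{nj}\delta_{iq}
+F_0\,\delta_{pj}\delta_{nm}\delta_{iq}+F_A\,\delta_{pq}\delta_{nj}\delta_{im}.
\end{equation}
The four coefficients are arbitrary functions on the Dalitz plot, linear in $w$.
The exchange and penguin-annihilation topologies are contained in $F_A$. We read
off
\begin{equation}
A_1=F_++F_0,\quad A_2=F_-+F_0,\quad A_3=F_++F_A,\quad A_4=F_-+F_A,
\end{equation}
and hence, for $\delta=0$ and every $w$,
\begin{equation}\label{sumrule}
A_1-A_2=A_3-A_4 .
\end{equation}
This relation connects $B_d$ and $B_s$ decays with the same CKM factors. It cannot
be used as it stands, because the relative phases of different final states are
not observable. We therefore look for a combination in which they cancel.

To this end, we select a $U$-spin doublet $(R_d,R_s)$ of excited charm mesons with
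$R_d^+\to D_s^+\bar K^0$ and $R_s^+\to D^+K^0$, and a charmonium state $X$ that
decays into $D^+D^-$ and $D_s^+D_s^-$. Candidates are
$(D_1^*(2600),D_{s1}^*(2700))$ and $\psi(4040)$. We collect the residues of $A_k$
at the $R^+$, $R^-$ and $X$ poles in a vector
\begin{equation}
{\bf A}_k=(r_k^+,r_k^-,r_k^0).
\end{equation}
For $\delta=0$, these vectors obey (\ref{sumrule}). Working with residues avoids a
point-by-point comparison of Dalitz plots in which the resonances have different
masses.

A tagged, time-dependent amplitude analysis of the final state $k$ determines the
vector ${\bf u}_k$ for the $B^0_q$ decay and the vector ${\bf v}_k$ for the
$\bar B^0_q$ decay, including the mixing phase, up to a common complex factor
$n_k$:
\begin{equation}\label{uv}
{\bf u}_k=n_k{\bf A}_k(w),\qquad
{\bf v}_k=n_k\eta_k\,e^{-i\phi_q}\,\Pi\,{\bf A}_{k'}(w^*).
\end{equation}
CP conjugation interchanges the final states 3 and 4, so $k'=1,2,4,3$ for
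$k=1,2,3,4$. The matrix $\Pi$ is the same for all $k$. It interchanges the $R^+$
and $R^-$ components and supplies the signs due to the resonance spins. The signs
$\eta_k$ include the projection on the $\KS$. For $k=1,2$, the $B^0_q$ and
$\bar B^0_q$ produce kaons of opposite flavour, and for $k=3,4$ of the same
flavour. Thus $\eta_1=\eta_2=-\eta_3=-\eta_4$.

For any four vectors, let $[ijk]$ be the determinant of those labelled $i$, $j$
and $k$, and define
\begin{equation}\label{W}
W=\frac{[123]\,[124]}{[134]\,[234]}.
\end{equation}
This ratio is invariant under a common invertible linear map and under the
interchange $3\leftrightarrow4$. If the vectors are rescaled by factors $n_k$, it
is multiplied by $n_1n_2/(n_3n_4)$. Writing $W(w,\delta)$ for its value on the
${\bf A}_k$, we find from (\ref{uv})
\begin{equation}\label{Wratio}
\frac{W({\bf u})}{W({\bf v})}=e^{2i\Phi}\,\frac{W(w,\delta)}{W(w^*,\delta)}.
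\end{equation}
All unobservable phases and all normalizations have dropped out. The function
$E=\frac12\arg[W({\bf u})/W({\bf v})]$ is thus of the form (\ref{E}), with
\begin{equation}
G=\frac12\arg\frac{W(w,\delta)}{W(w^*,\delta)}.
\end{equation}
It vanishes for real $w$. For $\delta=0$, inserting
${\bf A}_1={\bf A}_2+{\bf A}_3-{\bf A}_4$ gives
\begin{equation}\label{dets}
[134]=[234]=-[123]=-[124],
\end{equation}
so that $W(w,0)=1$ for every $w$. Both conditions in (\ref{cond}) are satisfied.

We still have to check that $G$ is smooth. The quark content requires
$r_1^-=r_2^+=r_3^0=r_4^0=0$. With $\rho=r_2^0/r_1^0$, the determinants then yield
\begin{equation}\label{Wexpl}
W=\frac{\left(r_2^-r_3^++\rho\,r_1^+r_3^-\right)
\left(r_1^+r_4^-+r_2^-r_4^+/\rho\right)}{\left(r_3^+r_4^--r_3^-r_4^+\right)^2},
\end{equation}
and the common value in (\ref{dets}) is $r_2^0(r_3^+r_4^--r_3^-r_4^+)$. The
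residues $r_3^+$ and $r_4^-$ describe the colour-allowed decays
$B^0_s\to R_s^\pm D_s^\mp$, i.e.\ $B^0_s\to D_s^+D_s^-$ with one meson excited.
The residues $r_3^-$ and $r_4^+$ describe the pure annihilation decays
$B^0_s\to R_d^\mp D^\pm$. The function $G$ is smooth as long as the four
determinants stay away from zero. This fails only if $X$ is not produced or if the
annihilation terms cancel the colour-allowed ones, and both can be checked in the
data. If the annihilation terms vanish, $X$ is not needed, and the strong decay
couplings of the resonances cancel in $G$.

We conclude that (\ref{master}) and (\ref{bound}) hold with
\begin{equation}\label{open-result}
\Phi^{(s)}=\frac12\arg\frac{W({\bf u})}{W({\bf v})},\qquad
\Phi^{(d)}=-\frac12\arg\frac{W(\tilde{\bf u})}{W(\tilde{\bf v})},
\end{equation}
where the tilde refers to the mirror channels. The ambiguity of $180^\circ$ is
resolved by (\ref{phi-now}). No topology has been neglected, and the penguin
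parameters of the different resonant contributions need not be equal, even in the
$U$-spin limit.

The same data offer a test of the expansion. The quantity
$L=\frac12\ln|W({\bf u})/W({\bf v})|$ is independent of the mixing phases and also
satisfies (\ref{cond}). The argument of Section~\ref{sec:master} gives
\begin{equation}\label{null}
(1-\lambda^2)L-\lambda^2\tilde L=\Ord\left(\lambda^2a\delta(\delta+a)\right).
\end{equation}
This is a second-order counterpart of the $U$-spin relation between direct CP
asymmetries \cite{F99,F07}. It probes the imaginary parts of the Taylor
coefficients of $\ln W$ in $w$, whose real parts determine ${\cal R}$.

\boldmath
\subsection{Extraction of $\phi_d-\phi_s$ from Charmonium Decays}\label{ssec:psi}
\unboldmath
The cancellation can also be obtained without Dalitz analyses, from
$B^0_{d,s}\to J/\psi\KS$ and $B^0_{d,s}\to J/\psi\eta$. The latter pair was
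studied in Ref.~\cite{psieta}. Since the $\eta$ has no definite $U$ spin, we now
need more input. We use $SU(3)$ for the pseudoscalar nonet, and count the
exchange, penguin-annihilation and other OZI-suppressed contributions to $T_f$ and
$P_f$ as corrections of relative size $\omega\ll1$. We keep all terms linear in
$\delta$ and $\omega$; the nominal fit of Ref.~\cite{DFM} corresponds to
$\delta=\omega=0$.

For a meson $N=N_u\,u\bar u+N_d\,d\bar d+N_s\,s\bar s$, the amplitudes to this
order are
\begin{gather}
T(B^0_d\to J/\psi K^0)=T_{ds},\qquad T(B^0_s\to J/\psi\bar K^0)=T_{sd},\nonumber\\
T(B^0_q\to J/\psi N)=N_qT_{qq}+N_uT_E+(N_u+N_d+N_s)T_S,
\end{gather}
and likewise for $P$. Here $T_{qp}=T_0[1+\delta(t_1\sigma_q+t_2\sigma_p)]$ is the
connected amplitude, with a spurion insertion on either light-quark line. The
terms $T_E$ and $T_S$ are of $\Ord(\omega)$, so their dependence on $q$ is of
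higher order. Since the first-order terms of $z_{qp}=P_{qp}/T_{qp}$ are linear in
$\sigma_q$ and $\sigma_p$, we have
\begin{equation}\label{zsum}
z_{ds}+z_{sd}=z_{dd}+z_{ss}.
\end{equation}

We write $\eta=\cos\varphi\,(u\bar u+d\bar d)/\sqrt2-\sin\varphi\,s\bar s$, take
$\eta'$ to be the orthogonal isoscalar, and introduce
$z_{E,S}=(P_{E,S}-T_{E,S}P_0/T_0)/T_0$. Expanding $P/T$ to first order gives the
parameters $z_q^N$ of $B^0_q\to J/\psi N$:
\begin{align}
z_d^\eta&=z_{dd}+\zeta, & z_s^\eta&=z_{ss}-\frac{\cot\varphi}{\sqrt2}\,\zeta,
\nonumber\\
z_d^\pi&=z_{dd}-z_E, &
z_d^{\eta'}&=z_d^\eta+\frac{\sqrt2\,z_S}{\sin\varphi\cos\varphi},
\end{align}
where $\zeta=z_E+(2-\sqrt2\tan\varphi)z_S$. The three $B_d$ channels determine
\begin{equation}
2\zeta=(z_d^\eta-z_d^\pi)+h\,(z_d^{\eta'}-z_d^\eta),\qquad
h=\sin\varphi\,(\sqrt2\cos\varphi-\sin\varphi),
\end{equation}
and (\ref{zsum}) becomes
\begin{equation}\label{zrel}
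z_{ds}-z_s^\eta=z_d^\eta-\ell\,\zeta-z_{sd},\qquad
\ell=1-\frac{\cot\varphi}{\sqrt2}.
\end{equation}
Labelling the effective phases by the light meson, we now define
\begin{align}
\Phi^{(s)}&=\phi_d^{\KS}-\phi_s^\eta,\label{psi-s}\\
\Phi^{(d)}&=\phi_d^\eta-\phi_s^{\KS}-\frac{\ell}{2}
\left[(\phi_d^\eta-\phi_d^\pi)+h\,(\phi_d^{\eta'}-\phi_d^\eta)\right].
\label{psi-d}
\end{align}
By (\ref{phieff}), the term of $\Phi^{(s)}-\Phi$ linear in $a$ is
$2\epsilon\sin\gamma$ times the real part of the left-hand side of (\ref{zrel}).
That of $\Phi^{(d)}-\Phi$ is $-2\sin\gamma$ times the real part of the right-hand
side. The two cancel in (\ref{master}). In each of (\ref{psi-s}) and
(\ref{psi-d}), the coefficients of the phases add up to zero. The terms of higher
order in $a$ therefore enter only through differences of the $z_f$, which are of
order $a(\delta+\omega)$. Hence (\ref{master}) holds with
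\begin{equation}
{\cal R}=\Ord\left(\lambda^2a\,(\delta+\omega)(\delta+\omega+a)\right).
\end{equation}

For $\varphi\approx40^\circ$ \cite{FKS}, we have $\ell=0.16$ and $h=0.28$, and
\begin{equation}
\Phi^{(d)}\approx0.94\,\phi_d^\eta+0.08\,\phi_d^\pi-0.02\,\phi_d^{\eta'}
-\phi_s^{\KS}.
\end{equation}
The $\pi^0$ and $\eta'$ modes enter $\Phi$ with weights of only $0.004$ and
$0.001$. The reason is that the $\eta$ is close to
$(u\bar u+d\bar d-s\bar s)/\sqrt3$, for which $\ell=0$. The channels with $\KS$
and $\pi^0$ have already been measured (see Ref.~\cite{DFM}). The most demanding
new input is a precise phase for $B^0_s\to J/\psi\eta$.

\subsection{Extraction of the Individual Phases}\label{ssec:indiv}
In the SM, CKM unitarity gives $\beta=-\arg(1-R_be^{i\gamma})$ and
$\beta_s=\arg(1+\epsilon R_be^{i\gamma})$. Since $\Phi=2\beta+2\beta_s$, it
follows that
\begin{equation}\label{UT}
\tan\frac{\Phi}{2}=\frac{(1+\epsilon)R_b\sin\gamma}
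{1-(1-\epsilon)R_b\cos\gamma-\epsilon R_b^2}.
\end{equation}
For a given $\gamma$, this fixes $R_b$, and thereby $\beta$ and $\beta_s$
separately, with the hadronic error (\ref{order}). There is no conflict with the
limit (i), as the two phases are now related. The dependence on $\gamma$ is weak.
From $\beta_s\simeq\epsilon\sin\beta\sin\gamma/\sin(\beta+\gamma)$, we find at
fixed $\Phi$
\begin{equation}
\frac{\partial\beta}{\partial\gamma}\simeq
-\frac{\epsilon\sin^2\beta}{\sin^2(\beta+\gamma)}\approx-0.008 .
\end{equation}

For arbitrary NP in mixing, we may return to the two-body decays of
Ref.~\cite{F07}. Applying (\ref{phieff}) to both, with
$a'e^{i\theta'}=ae^{i\theta}+\Ord(a\delta)$, gives
\begin{equation}\label{phid-new}
\phi_d=(1-\lambda^2)\left(\phi_s^{D_s^+D_s^-}+\Phi\right)
+\lambda^2\phi_d^{D^+D^-}+\Ord\left(\lambda^2a(\delta+a)\right),
\end{equation}
and $\phi_s=\phi_d-\Phi$. For $a\lesssim\delta$, both phases thus reach the limit
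(i) with open-charm decays alone. In comparison, the extraction of Ref.~\cite{F07}
reads, to linear order in $a$,
\begin{equation}
\phi_d=\phi_d^{D^+D^-}-(1-\lambda^2)(H-1)\tan\gamma .
\end{equation}
Since $H$ contains the squared ratio of the two tree amplitudes, each per cent of
error in this ratio moves $\phi_d$ by about $2.4^\circ$. That uncertainty is
suppressed neither by $\lambda^2$ nor by $a$, and is absent from
(\ref{phid-new}).

\section{Interplay with Searches for New Physics}\label{sec:inter}
If NP adds the same phase to $\phi_d$ and $\phi_s$, as in models with a $U(2)^3$
flavour symmetry \cite{U2}, it cancels in $\Phi$. Relation (\ref{UT}) then still
constrains the true unitarity triangle. Conversely, a disagreement between
(\ref{UT}) and the tree-level values of $R_b$ and $\gamma$ would point to NP that
distinguishes the two $B_q$ systems.

It was emphasized in Ref.~\cite{F07} that the $B\to D\bar D$ decays are
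insensitive to NP in EW penguins, because these are colour-suppressed. The
determination (\ref{open-result}) has a protection that rests on symmetry and
covers more operators. In deriving (\ref{sumrule}), we used only that the
Hamiltonian is a component of a $U$-spin doublet. This is true of any product of a
$\bar bs$ current with a $U$-spin singlet, whatever its Dirac structure, colour
structure and phase. Examples are the EW, QCD and chromomagnetic penguin operators
of either chirality, and all $(\bar bs)(\bar cc)$ operators. In their presence,
$W=1$ still holds at $\delta=0$, for both $B$ and $\bar B$ decays. A NP amplitude
of small relative size $\nu$ can shift an individual effective phase by
$\Ord(\nu)$, but shifts $\Phi^{(s)}$ only by $\Ord(\nu\delta)$. The same applies
to $\Phi^{(d)}$.

The benchmark modes $B^0_d\to J/\psi\KS$ and $B^0_s\to J/\psi\phi$ involve
different meson multiplets, so that no symmetry enforces such a cancellation
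between them. Comparing the difference of their phases with (\ref{master}) would
therefore test both their penguin corrections and the presence of NP in the decay
amplitudes.

\section{Conclusions}\label{sec:concl}
We have determined to which order $U$-spin symmetry can control the penguin
effects in the $B^0_q$--$\bar B^0_q$ mixing phases. An error of order
$\lambda^2a\delta$ is unavoidable for every combination except $\phi_d-\phi_s$,
and also for this one if only two-body $B\to D\bar D$ decays are used. Once
channels with a $\KS$ are included, the weighted average (\ref{master}) removes it
from $\phi_d-\phi_s$. The remainder obeys the bound (\ref{bound}) and is of order
$\lambda^2a\delta(\delta+a)$, which is optimal for $a\lesssim\delta$. In the SM,
$\beta$ and $\beta_s$ follow with the same accuracy.

The improvement concerns the theoretical error. It does not yet give a new
numerical value, since we are not aware of tagged measurements of the required
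Dalitz plots or of $B^0_{d,s}\to J/\psi\eta$. As in any symmetry expansion, the
numerical size of the remainder depends on coefficients that we cannot calculate;
relation (\ref{null}) offers a check of their magnitude. The open-charm strategy
needs the least theoretical input, but requires amplitude analyses of very large
data samples. The charmonium strategy is the more accessible one, and gives a
strong reason to add $B^0_{d,s}\to J/\psi\eta$ to the programme of time-dependent
CP measurements.

\begin{thebibliography}{99}
\bibitem{F99} R.~Fleischer, Eur.\ Phys.\ J.\ C {\bf 10} (1999) 299.

\bibitem{F07} R.~Fleischer, Eur.\ Phys.\ J.\ C {\bf 51} (2007) 849
[arXiv:0705.4421].

\bibitem{LHCb-DD} LHCb Collaboration, JHEP {\bf 01} (2025) 061
[arXiv:2409.03009].

\bibitem{GRP} M.~Gronau, J.~L.~Rosner and D.~Pirjol, Phys.\ Rev.\ D {\bf 78}
(2008) 033011.

\bibitem{JS} M.~Jung and S.~Schacht, Phys.\ Rev.\ D {\bf 91} (2015) 034027.

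\bibitem{Bel} L.~Bel, K.~De~Bruyn, R.~Fleischer, M.~Mulder and N.~Tuning,
JHEP {\bf 07} (2015) 108 [arXiv:1505.01361].

\bibitem{DJS} J.~Davies, M.~Jung and S.~Schacht, arXiv:2311.16952.

\bibitem{DFM} K.~De~Bruyn, R.~Fleischer and E.~Malami, Eur.\ Phys.\ J.\ C (2026),
doi:10.1140/epjc/s10052-026-15401-z [arXiv:2505.06102].

\bibitem{F26} R.~Fleischer, arXiv:2609.29314.

\bibitem{LHCb-rho} LHCb Collaboration, arXiv:2601.15646.

\bibitem{LR} Z.~Ligeti and D.~J.~Robinson, Phys.\ Rev.\ Lett.\ {\bf 115} (2015)
251801 [arXiv:1507.06671].

\bibitem{FNW} P.~Frings, U.~Nierste and M.~Wiebusch, Phys.\ Rev.\ Lett.\
{\bf 115} (2015) 061802.

\bibitem{F03} R.~Fleischer, arXiv:hep-ph/0310081.

\bibitem{RPI} D.~London, N.~Sinha and R.~Sinha, Phys.\ Rev.\ D {\bf 60} (1999)
074020; F.~J.~Botella and J.~P.~Silva, Phys.\ Rev.\ D {\bf 71} (2005) 094008.

\bibitem{GGS} M.~Gavrilova, Y.~Grossman and S.~Schacht, JHEP {\bf 08} (2022) 278.

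\bibitem{GGPS} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht,
arXiv:2602.22320.

\bibitem{GKL} Y.~Grossman, A.~L.~Kagan and Z.~Ligeti, Phys.\ Lett.\ B {\bf 538}
(2002) 327.

\bibitem{DDK} J.~Charles, A.~Le~Yaouanc, L.~Oliver, O.~P\`ene and J.-C.~Raynal,
Phys.\ Lett.\ B {\bf 425} (1998) 375; T.~E.~Browder, A.~Datta, P.~J.~O'Donnell
and S.~Pakvasa, Phys.\ Rev.\ D {\bf 61} (2000) 054009.

\bibitem{psieta} P.~Z.~Skands, JHEP {\bf 01} (2001) 008; R.~Fleischer,
R.~Knegjens and G.~Ricciardi, Eur.\ Phys.\ J.\ C {\bf 71} (2011) 1798.

\bibitem{FKS} T.~Feldmann, P.~Kroll and B.~Stech, Phys.\ Rev.\ D {\bf 58} (1998)
114006.

\bibitem{U2} R.~Barbieri, G.~Isidori, J.~Jones-P\'erez, P.~Lodone and
D.~M.~Straub, Eur.\ Phys.\ J.\ C {\bf 71} (2011) 1725.
\end{thebibliography}

\end{document}
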